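\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{mathtools}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\nul}{null}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}

\title{A logarithmic bound in Thompson's conjecture on cyclic matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2006 Thompson conjectured that the columns of any invertible matrix over a field can be permuted so that
the resulting matrix is cyclic, that is, has a single invariant factor.
We prove that the columns of an invertible \( n \times n \) matrix can always be permuted so that
there are at most \( 2\log_2 n + 1 \) invariant factors, and that a logarithmic bound holds for almost all permutations.
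The conjecture itself remains open. The proof rests on a sharp inequality for the nullity of \( A - P \),
where \( A \) is an arbitrary matrix over an arbitrary field and \( P \) is a random permutation matrix.
We also apply it to random regular digraphs.
\end{abstract}

\section{Introduction}

A square matrix over a field is called \emph{cyclic} if its minimal and characteristic polynomials coincide.
Most matrices are cyclic: Neumann and Praeger~\cite{neumannPraeger} showed that over a field of order \( q \)
the proportion of exceptions is \( O(q^{-3}) \). One therefore expects that a given matrix can be made cyclic by a very restricted modification.
For instance, Choi, Huang, Li and Sze~\cite{chls} proved that the columns of an invertible complex matrix can be rescaled
so that all eigenvalues become distinct. In the Kourovka Notebook, J.\,G.~Thompson proposed that one can always obtain a cyclic matrix
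merely by reordering the columns~\cite[Problem~16.95]{kourovka}.
\smallskip

\noindent
\textbf{Conjecture.}
\emph{For every field \( \F \) and every \( A \in \GL_n(\F) \) there is a permutation matrix \( P \) such that \( AP \) is cyclic.}
\smallskip

A proof was announced by Dixon~\cite{dixon} and later withdrawn.

To measure how far a square matrix \( B \) over \( \F \) is from being cyclic, let \( \nu(B) \) denote the number of its nonconstant invariant factors.
This is the least number of cyclic subspaces which span the underlying space.
If \( m_\lambda(B) = \dim \ker (B - \lambda I) \) for \( \lambda \) in the algebraic closure \( \overline{\F} \), then
\[ \nu(B) = \max_{\lambda \in \overline{\F}} m_\lambda(B), \]
and the conjecture asserts that \( \min_P \nu(AP) = 1 \).
It is easy to achieve \( \nu(AP) \leq \lceil n/2 \rceil \): permute the columns so that the upper right block of size \( \lfloor n/2 \rfloor \)
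is nonsingular, and observe that this block misses the diagonal. We have not found a better general bound in the literature.

We do not prove the conjecture. Our main result shows that it is true up to a logarithmic factor, uniformly over all fields.
Throughout the paper, random objects are uniformly distributed and \( \E \) denotes expectation.

\begin{theorem}\label{main}
Let \( \F \) be a field, let \( A \in \GL_n(\F) \), and let \( P \) be a random \( n \times n \) permutation matrix. Then
\[ \E \sum_{\lambda \in \overline{\F}} \bigl( 2^{m_\lambda(AP)} - 1 \bigr) \leq \frac{n(3n-1)}{2}. \]
In particular, \( \E 2^{\nu(AP)} \leq 2n^2 \).
\end{theorem}

\begin{corollary}\label{exist}
For every \( A \in \GL_n(\F) \) there is a permutation matrix \( P \) with
\[ \nu(AP) \leq 2\log_2 n + 1. \]
Moreover, for every \( c > 0 \) the proportion of permutation matrices \( P \) with \( \nu(AP) \geq 2\log_2 n + 1 + c \) is at most \( 2^{-c} \).
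\end{corollary}

It follows that some \( AP \) has a centralizer of dimension \( O(n \log n) \) in the matrix algebra, whereas the conjecture predicts dimension \( n \).
For random permutations the logarithmic order is best possible. Indeed, when \( A = I \), the number \( \nu(AP) \) is the number of cycles
of the permutation, which is typically about \( \ln n \).

The proof starts with a single eigenvalue. We show (Theorem~\ref{moment}) that
\[ \E 2^{\dim \ker (A - P)} \leq n+1 \]
for every \( n \times n \) matrix \( A \) over every field. Over the field of two elements this is a familiar first moment computation:
the left hand side is the expected number of vectors \( x \) with \( Ax = Px \), and a vector of weight \( w \) satisfies this equation
with probability at most \( 1/\binom{n}{w} \). Counting vectors is of no use over large fields, and these cannot be avoided,
since the eigenvalues of \( AP \) may have degree \( n \) over \( \F \). We instead reveal \( P \) one column at a time,
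and follow the nullity of the revealed block after \( s \) random rows have been attached to it.
When the contributions of all values of \( s \) are added up, the gains and losses telescope (Lemma~\ref{border}) and we obtain a supermartingale
(Proposition~\ref{super}). The use of additional random rows is akin to the pinning method for sparse random matrices,
see Coja-Oghlan, Erg\"ur, Gao, Hetterich and Rolvien~\cite{rank}.

The same method applies when a random permutation matrix is added to a given matrix.

\begin{theorem}\label{sum}
Let \( A \) be an \( n \times n \) matrix over a field, and let \( P \) be a random \( n \times n \) permutation matrix.
Then \( \E 2^{\nu(A+P)} \leq (n+1)^4 \).
\end{theorem}

The adjacency matrix of a random \( d \)-regular digraph in the permutation model is a sum of \( d \) independent random permutation matrices.
By conditioning on all summands but one, we see that with probability at least \( 1 - 2^{-c} \) all its eigenspaces have dimension
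at most \( 4\log_2(n+1) + c \). This holds for every \( d \geq 1 \) and over any given field.
For the eigenvalue \( 0 \) in characteristic zero much more is known: Huang~\cite{huang} proved that
the adjacency matrix of a uniformly random \( d \)-regular digraph with fixed \( d \geq 3 \) is nonsingular with high probability.

Let us indicate what separates these results from the conjecture. The proof of Theorem~\ref{sum} bounds \( \max_z \dim\ker(A(z) - P) \)
for any matrix \( A(z) \) whose entries are polynomials in \( z \) of degree at most one, and the conjecture concerns the case \( A(z) = zA \).
In that generality the bound \( 1 \) is false. If \( T \) is the matrix of a transposition and \( A(z) = (1-z)I + zT \),
then for every \( P \) one of the matrices \( A(0) - P \) and \( A(1) - P \) has nullity at least \( 2 \), because \( P \) and \( TP \) cannot both be \( n \)-cycles.
A proof of the conjecture must therefore exploit the special form of \( zA \).

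The paper is organized as follows. Section~\ref{bordersec} contains a lemma from linear algebra.
In Section~\ref{momentsec} we construct the supermartingale and treat a single eigenvalue.
Theorem~\ref{main} and Corollary~\ref{exist} are proved in Section~\ref{mainsec}, and Theorem~\ref{sum} in Section~\ref{sumsec}.

\section{Bordered matrices}\label{bordersec}

We write \( [t] = \{ 1, \dots, t \} \). The submatrix of \( M \) with rows in a set \( R \) and columns in a set \( C \) is denoted by \( M[R, C] \).
The \emph{nullity} \( \nul M \) of a possibly rectangular matrix is the dimension of the space of column vectors \( x \) with \( Mx = 0 \).
We allow matrices without rows or without columns; the latter have nullity \( 0 \).
Attaching a row lowers the nullity by \( 0 \) or \( 1 \). Attaching a column raises it by \( 1 \) if that column lies in the span of the old ones,
and leaves it unchanged otherwise.

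The following lemma describes what happens when we attach a row and a column, and then subtract \( 1 \) from their common entry.

\begin{lemma}\label{border}
Let \( N \) be a matrix over a field, let \( a \) be a row and \( b \) a column of matching sizes, and let \( \alpha \) be a scalar. Put
\[ k = \nul N, \qquad k' = \nul \begin{pmatrix} N \\ a \end{pmatrix}, \qquad
   k^* = \nul \begin{pmatrix} N & b \\ a & \alpha - 1 \end{pmatrix}, \]
and define \( \epsilon, \epsilon' \in \{ 0, 1 \} \) by
\[ \nul \begin{pmatrix} N & b \end{pmatrix} = k + \epsilon, \qquad
   \nul \begin{pmatrix} N & b \\ a & \alpha \end{pmatrix} = k' + \epsilon'. \]
Then
\[ 2^{k^*} \leq 2^{k'} + \epsilon \, 2^{k} - \epsilon' \, 2^{k'}. \]
\end{lemma}
\begin{proof}
Suppose that \( \epsilon = 0 \), so \( b \) is not in the column space of \( N \). Whatever the corner entry is,
every vector in the kernel of the bordered matrix has last coordinate zero. Hence \( \epsilon' = 0 \) and \( k^* = k' \), and equality holds.

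Now suppose that \( \epsilon = 1 \). By subtracting a linear combination of the other columns from the last one, we may assume that \( b = 0 \).
This shifts \( \alpha \) and \( \alpha - 1 \) by the same amount and affects none of the nullities.
For any scalar \( \beta \), the kernel of the bordered matrix with corner entry \( \beta \) is now
\[ K_\beta = \{ (x, y) \mid x \in \ker N,\ ax + \beta y = 0 \}. \]

If \( a \) does not vanish on \( \ker N \), then \( k' = k-1 \) and \( \dim K_\beta = k \) for all \( \beta \).
Thus \( \epsilon' = 1 \) and \( k^* = k \), and both sides of the inequality are equal to \( 2^k \).

If \( a \) vanishes on \( \ker N \), then \( k' = k \), while \( \dim K_0 = k+1 \) and \( \dim K_\beta = k \) for \( \beta \neq 0 \).
For \( \alpha = 0 \) we get \( \epsilon' = 1 \) and \( k^* = k \), and again both sides are equal to \( 2^k \).
For \( \alpha \neq 0 \) we get \( \epsilon' = 0 \), so the right hand side is \( 2^{k+1} \), and \( k^* \leq k+1 \).
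\end{proof}

\section{A single eigenvalue}\label{momentsec}

A \emph{partial permutation} of length \( t \), where \( 0 \leq t \leq n \), is an injective map \( \sigma : [t] \to [n] \).
Let \( P_\sigma \) be the \( n \times n \) matrix with ones in the positions \( (\sigma(j), j) \), \( j \in [t] \), and zeros elsewhere.
Put \( R_\sigma = \sigma([t]) \), and call the \( n - t \) rows outside \( R_\sigma \) \emph{free}.
For a free row \( i \), let \( \sigma i \) denote the extension of \( \sigma \) which sends \( t+1 \) to \( i \).
If we start with the empty partial permutation and extend it \( n \) times by a random free row, we obtain a random permutation.

Let \( A \) be an \( n \times n \) matrix over a field. For a set \( S \) of free rows, put
\[ k_A(\sigma, S) = \nul \, (A - P_\sigma)[R_\sigma \cup S, [t]], \]
and abbreviate \( k_A(\sigma) = k_A(\sigma, \varnothing) \). Clearly \( k_A(\sigma, S) \leq k_A(\sigma) \). Define
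\[ \Phi_A(\sigma) = \sum_{s=0}^{n-t} \binom{n-t}{s}^{-1} \sum_{|S| = s} 2^{k_A(\sigma, S)}, \]
where \( S \) ranges over sets of free rows. We have
\begin{equation}\label{sandwich}
2^{k_A(\sigma)} \leq \Phi_A(\sigma) \leq (n-t+1) \, 2^{k_A(\sigma)}.
\end{equation}
Note that \( \Phi_A(\sigma) = n+1 \) when \( t = 0 \), and \( \Phi_A(\sigma) = 2^{\nul(A - P_\sigma)} \) when \( t = n \).

It is convenient to compute \( \Phi_A \) from a random ordering \( i_1, \dots, i_r \) of the free rows, where \( r = n-t \geq 1 \).
Set \( S_s = \{ i_1, \dots, i_s \} \) and
\[ k_s = k_A(\sigma, S_s) \quad (0 \leq s \leq r), \qquad k_s^* = k_A(\sigma i_{s+1}, S_s) \quad (0 \leq s < r). \]
The set \( S_s \) is a random \( s \)-element set of free rows. Also, \( i_{s+1} \) is a random free row, and given \( i_{s+1} \),
the set \( S_s \) is a random \( s \)-element set of the remaining free rows. Therefore
\begin{equation}\label{order}
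\Phi_A(\sigma) = \E \sum_{s=0}^{r} 2^{k_s}, \qquad \frac{1}{r} \sum_{i \text{ free}} \Phi_A(\sigma i) = \E \sum_{s=0}^{r-1} 2^{k_s^*}.
\end{equation}

\begin{proposition}\label{super}
Let \( \sigma \) be a partial permutation of length \( t < n \), and let \( i \) be a random free row. Then \( \E \Phi_A(\sigma i) \leq \Phi_A(\sigma) \).
\end{proposition}
\begin{proof}
Fix an ordering of the free rows, and write \( M = A - P_\sigma \). For \( 0 \leq s \leq r \) define \( \epsilon_s \in \{ 0, 1 \} \) by
\[ \nul M[R_\sigma \cup S_s, [t+1]] = k_s + \epsilon_s. \]
Given \( s < r \), apply Lemma~\ref{border} to \( N = M[R_\sigma \cup S_s, [t]] \), bordered by row \( i_{s+1} \) and column \( t+1 \) of \( M \).
The matrix \( A - P_{\sigma i_{s+1}} \) is obtained from \( M \) by subtracting \( 1 \) from the entry \( (i_{s+1}, t+1) \).
Hence the numbers \( k, k', k^*, \epsilon, \epsilon' \) of the lemma are \( k_s, k_{s+1}, k_s^*, \epsilon_s, \epsilon_{s+1} \), and
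\[ 2^{k_s^*} \leq 2^{k_{s+1}} + \epsilon_s 2^{k_s} - \epsilon_{s+1} 2^{k_{s+1}}. \]
Summing over \( s \), we obtain
\[ \sum_{s=0}^{r-1} 2^{k_s^*} \leq \sum_{s=1}^{r} 2^{k_s} + \epsilon_0 2^{k_0} - \epsilon_r 2^{k_r} \leq \sum_{s=0}^{r} 2^{k_s}. \]
It remains to average over all orderings and use~\eqref{order}.
\end{proof}

\begin{theorem}\label{moment}
Let \( A \) be an \( n \times n \) matrix over a field, and let \( P \) be a random \( n \times n \) permutation matrix. Then
\[ \E 2^{\nul(A-P)} \leq n+1, \]
with equality for \( A = I \).
\end{theorem}
\begin{proof}
Apply Proposition~\ref{super} \( n \) times, starting from the empty partial permutation.
If \( A = I \), then \( 2^{\nul(A-P)} \) is the number of subsets of \( [n] \) invariant under the permutation.
Its mean is the number of orbits of the symmetric group on subsets of \( [n] \), which is \( n+1 \).
\end{proof}

We will also need two variants, both immediate from Proposition~\ref{super} and~\eqref{sandwich}.

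\begin{corollary}\label{variants}
Let \( A \) be an \( n \times n \) matrix over a field, and let \( 0 \leq t \leq n \).
\begin{enumerate}
\item[(a)] If \( \sigma \) is a random partial permutation of length \( t \), then \( \E 2^{k_A(\sigma)} \leq n+1 \).
\item[(b)] If \( \sigma \) is a fixed partial permutation of length \( t \), and \( \pi \) is a random permutation extending it, then
\( \E 2^{k_A(\pi)} \leq (n-t+1) \, 2^{k_A(\sigma)} \).
\end{enumerate}
\end{corollary}

\section{Proof of Theorem~\ref{main}}\label{mainsec}

We may assume that \( \F \) is algebraically closed. The eigenvalues of \( AP \) vary with \( P \), and there are too many of them
for a union bound based on Theorem~\ref{moment}. We will follow all the matrices \( zA \), \( z \in \F \), at once,
and show that only \( O(n) \) values of \( z \) matter at each step.

For a partial permutation \( \sigma \) of length \( t \), put
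\[ d_\sigma(z) = \det \, (zA - P_\sigma)[R_\sigma, [t]], \]
where the empty determinant is \( 1 \). This polynomial has degree at most \( t \), and \( d_\sigma(0) = \pm 1 \).
Hence its set of roots \( Z_\sigma \) has at most \( t \) elements and does not contain \( 0 \). Define
\[ \Psi_z(\sigma) = \Phi_{zA}(\sigma) - (n-t+1), \qquad \Psi(\sigma) = \sum_{z \in \F} \Psi_z(\sigma). \]
If \( z \notin Z_\sigma \), then \( k_{zA}(\sigma, S) = 0 \) for all \( S \), and \( \Psi_z(\sigma) = 0 \). So the sum is finite.

\begin{lemma}\label{drift}
Let \( \sigma \) be a partial permutation of length \( t < n \), and let \( i \) be a random free row. Then
\( \E \Psi(\sigma i) \leq \Psi(\sigma) + 3t + 1 \).
\end{lemma}
\begin{proof}
By Proposition~\ref{super}, we have \( \E \Psi_z(\sigma i) \leq \Psi_z(\sigma) + 1 \) for every \( z \). Thus
\[ \sum_{z \in Z_\sigma} \E \Psi_z(\sigma i) \leq \Psi(\sigma) + t, \]
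and we have to show that the remaining values of \( z \) contribute at most \( 2t+1 \).
Fix an ordering \( i_1, \dots, i_r \) of the free rows, and let \( k_s^*(z) = k_{zA}(\sigma i_{s+1}, S_s) \).
By~\eqref{order}, it is enough to prove that
\begin{equation}\label{births}
\sum_{z \notin Z_\sigma} \, \sum_{s=0}^{r-1} \bigl( 2^{k_s^*(z)} - 1 \bigr) \leq 2t+1.
\end{equation}

Write \( M(z) = zA - P_\sigma \), and for \( 1 \leq l \leq r \) put
\[ f_l(z) = \det M(z)[R_\sigma \cup \{ i_l \}, [t+1]]. \]
This polynomial has degree at most \( t+1 \). It vanishes at \( z = 0 \), since column \( t+1 \) of \( P_\sigma \) is zero.

Let \( z \notin Z_\sigma \). The block \( M(z)[R_\sigma, [t]] \) is nonsingular, so the kernel of \( M(z)[R_\sigma, [t+1]] \)
is spanned by a single vector \( x \) with \( x_{t+1} = 1 \). Consider the scalars
\[ u_l = M(z)[\{ i_l \}, [t+1]] \, x, \qquad l = 1, \dots, r. \]
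We have \( u_l = 0 \) if and only if \( f_l(z) = 0 \). Furthermore, \( k_s^*(z) \leq 1 \), and \( k_s^*(z) = 1 \) precisely when
\[ u_1 = \dots = u_s = 0 \quad \text{and} \quad u_{s+1} = 1. \]
For a given \( z \) this happens for at most one \( s \). Call \( z \) \emph{new} if it happens for some \( s \).
The left hand side of~\eqref{births} is then the number of new elements. If \( z \) is new and \( s \) is the corresponding index, then
\[ f_1(z) = \dots = f_s(z) = 0, \qquad f_{s+1}(z) \neq 0, \qquad d_{\sigma i_{s+1}}(z) = 0, \]
and the last condition implies that \( z \neq 0 \).

If all the polynomials \( f_l \) are identically zero, there are no new elements. Otherwise let \( l \) be the least index such that \( f_l \)
is not identically zero; this index does not depend on \( z \). For a new element \( z \) with index \( s \) we have \( l \leq s+1 \).
If \( l \leq s \), then \( z \) is one of at most \( t \) nonzero roots of \( f_l \).
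If \( l = s+1 \), then \( z \) is one of at most \( t+1 \) roots of \( d_{\sigma i_l} \). This proves~\eqref{births}.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{main}.}
The function \( \Psi \) vanishes on the empty partial permutation. By Lemma~\ref{drift}, for a random permutation \( \pi \) we have
\[ \E \sum_{z \in \F} \bigl( 2^{\nul(zA - P_\pi)} - 1 \bigr) = \E \Psi(\pi) \leq \sum_{t=0}^{n-1} (3t+1) = \frac{n(3n-1)}{2}. \]
The matrix \( P = P_\pi^{-1} \) is a random permutation matrix, and \( \nul(zA - P_\pi) = m_{1/z}(AP) \) for \( z \neq 0 \).
As \( A \) is invertible, \( m_0(AP) = 0 \). This gives the first assertion. All terms of the sum are nonnegative and one of them is \( 2^{\nu(AP)} - 1 \), so
\[ \E 2^{\nu(AP)} \leq \frac{n(3n-1)}{2} + 1 \leq 2n^2, \]
which is the second assertion. \qed
\smallskip

\noindent\emph{Proof of Corollary~\ref{exist}.}
Some \( P \) satisfies \( 2^{\nu(AP)} \leq 2n^2 \), since this holds on average.
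By Markov's inequality, the probability that \( 2^{\nu(AP)} \geq 2^c \cdot 2n^2 \) is at most \( 2^{-c} \). \qed

\section{Proof of Theorem~\ref{sum}}\label{sumsec}

Again we may assume that the field \( \F \) is algebraically closed. Put \( A(z) = zI - A \), so that \( m_z(A+P) = \nul(A(z) - P) \).
The determinants of the revealed blocks can now vanish identically in \( z \), so we compare their nullities with the generic ones.

Let \( \xi \) be an indeterminate. For a partial permutation \( \sigma \) of length \( t \), let \( g(\sigma) = k_{A(\xi)}(\sigma) \),
computed over the field \( \F(\xi) \), and put
\[ Y_\sigma = \{ z \in \F \mid k_{A(z)}(\sigma) > g(\sigma) \}. \]
Every element of \( Y_\sigma \) is a root of a fixed nonzero minor of order \( t - g(\sigma) \) of the matrix \( (A(\xi) - P_\sigma)[R_\sigma, [t]] \).
Hence \( |Y_\sigma| \leq t \).

Let \( \pi \) be a random permutation, let \( \pi_t \) be its restriction to \( [t] \), and set \( P = P_\pi \).
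Corollary~\ref{variants}\,(a), applied over \( \F(\xi) \), gives
\begin{equation}\label{generic}
\E 2^{g(\pi_t)} \leq n+1, \qquad t = 0, \dots, n.
\end{equation}
For \( 1 \leq t \leq n \) let \( B_t = Y_{\pi_t} \setminus Y_{\pi_{t-1}} \). Since \( Y_{\pi_0} \) is empty, the sets \( B_t \) cover \( Y_\pi \).
For \( z \notin Y_\pi \) we have \( m_z(A+P) \leq g(\pi) \). It follows that
\begin{equation}\label{cover}
2^{\nu(A+P)} \leq 2^{g(\pi)} + \sum_{t=1}^{n} \sum_{z \in B_t} 2^{k_{A(z)}(\pi)}.
\end{equation}

The set \( B_t \) is determined by \( \pi_t \) and has at most \( t \) elements. Attaching a row and a column raises the nullity by at most one,
so for \( z \in B_t \) we have
\[ k_{A(z)}(\pi_t) \leq k_{A(z)}(\pi_{t-1}) + 1 \leq g(\pi_{t-1}) + 1. \]
By Corollary~\ref{variants}\,(b), the conditional expectation of the sum over \( B_t \) in~\eqref{cover}, given \( \pi_t \),
is at most \( 2t(n-t+1) \, 2^{g(\pi_{t-1})} \). Taking expectations in~\eqref{cover} and using~\eqref{generic}, we conclude that
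\begin{align*}
\E 2^{\nu(A+P)} &\leq (n+1) \Bigl( 1 + 2 \sum_{t=1}^{n} t(n-t+1) \Bigr) \\
&= (n+1) \Bigl( 1 + \frac{n(n+1)(n+2)}{3} \Bigr) \leq (n+1)^4,
\end{align*}
as required. \qed

\end{document}
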